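\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KHausR}{\mathsf{KHaus^R}}
\newcommand{\TopR}{\mathsf{Top^R}}
\newcommand{\LKR}{\mathsf{LKSob^R}}
\newcommand{\devS}{\mathsf{DeV^S}}
\newcommand{\gdev}{\mathsf{GDeV^S}}
\newcommand{\wdev}{\mathsf{WDeV^W}}
\newcommand{\RO}{\mathsf{RO}}
\newcommand{\Int}{\mathsf{int}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RI}{\mathcal{R}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\dd}{{\Downarrow}}
\newcommand{\T}{\mathrel{T}}

\title[De Vries duality for locally compact sober spaces]{De Vries duality for relations between locally compact sober spaces}
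\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abbadini, Bezhanishvili, and Carai proved that the category of compact Hausdorff spaces and closed relations is equivalent to that of de Vries algebras and compatible subordinations. We extend their equivalence to all locally compact sober spaces and upper semicontinuous relations with compact saturated values. The algebra of a space is still a complete boolean algebra with one binary relation, morphisms still compose as relations, and isomorphisms are still given by structure-preserving bijections. The proof rests on a choice-free existence and uniqueness theorem for arbitrary continuous lattices.

We then show that local compactness cannot be dropped. If a compactly generated sober space is not locally compact, then no composition-preserving assignment of sets and relations extends the equivalence to it. In particular, no extension includes the space of rational numbers.
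\end{abstract}

\maketitle

\section{Introduction}

De Vries \cite{deV62} showed that a compact Hausdorff space $X$ can be recovered from the complete boolean algebra $\RO(X)$ of its regular open sets together with the relation $a\prec b$ iff $\cl(a)\subseteq b$, and he axiomatized the resulting structures. Answering a question from \cite{BGHJ19}, Abbadini, Bezhanishvili, and Carai \cite[Cor.~4.12]{ABC23} turned this correspondence into an equivalence $\D\colon\KHausR\to\devS$. Here $\KHausR$ is the category of compact Hausdorff spaces and closed relations, $\devS$ is the category of de Vries algebras and compatible subordinations, and
\begin{equation}\label{eq:old}
a\mathrel{\D(R)}b\iff R[\cl(a)]\subseteq b.
\end{equation}
The category $\devS$ has three attractive features. Its objects are complete boolean algebras with a single relation subject to first-order axioms. Its morphisms are relations and compose as such. Finally, its isomorphisms are given by structure-preserving bijections \cite[Thm.~5.4]{ABC23}, so that a space has only one algebra. Our aim is to find out how far beyond compact Hausdorff spaces the equivalence can be carried with these features intact.

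We first extend it to the category $\LKR$ of all locally compact sober spaces, whose morphisms are the upper semicontinuous relations with compact saturated values. The spaces need not be compact or Hausdorff, and intersections of compact saturated sets need not be compact. The algebra $\D(X)$ consists of the regular open sets of the patch topology of $X$, and \eqref{eq:old} becomes
\begin{equation}\label{eq:new}
a\mathrel{\D(R)}b\iff R[K]\subseteq\Int(b)\text{ for some compact }K\supseteq a,
\end{equation}
where interior and compactness refer to the original topologies. We axiomatize the algebras and relations that arise, obtaining a category $\gdev$ with all three features, and prove that $\D\colon\LKR\to\gdev$ is an equivalence (Theorem~\ref{t:main}). Adding de Vries's symmetry axiom gives back the theorem of \cite{ABC23}.

The main step is algebraic. The lattice of open sets of a locally compact space has many presentations by round ideals, and one of them has to be singled out. We do this with an irreducibility axiom that makes sense without symmetry. We prove that every continuous lattice, distributive or not, has exactly one complete boolean presentation satisfying this axiom (Theorems~\ref{t:CL} and~\ref{t:iso}). This part of the paper does not use the axiom of choice.

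One would like to go on to all sober spaces, or at least to all Tychonoff spaces. We show that this is impossible, even if boolean algebras are replaced by arbitrary sets and subordinations by arbitrary relations. For a compactly generated sober space $X$, the functor \eqref{eq:old} has a composition-preserving extension to $X$ iff $X$ is locally compact. The same holds for every sober space if the elements of the set attached to $X$ are required to determine open sets (Theorem~\ref{t:sharp}). For regular Hausdorff spaces we also describe exactly what happens without this requirement (Theorem~\ref{t:regular}).

De Vries duality has been extended in several ways with functions as morphisms. Dimov \cite{Dim10} treated locally compact Hausdorff spaces, using Roeper's local contact algebras \cite{Roe97}. Tychonoff spaces are treated in \cite{BMO19} through embeddings of de Vries algebras into powersets, and arbitrary frames in \cite{BRSW25} through boolean algebras with an interior operator. Closest to our construction is the work of Bezhanishvili and Harding \cite{BH14}, who use closure in the patch topology to attach a regular proximity frame to a stably compact space. That frame is in general not boolean; see also \cite{DH21}. Closed relations between stably compact spaces were studied in \cite{JKM01}. Recently Kurz, Moshier, and Jung \cite{KMJ26} developed the method of splitting idempotents for compact ordered spaces, where isomorphic proximity lattices may have nonisomorphic underlying lattices.

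Presentations by round ideals, with relations as morphisms, go back to domain theory \cite{Sco82,Vic93,AJ94}. For continuous lattices and locally compact spaces they are developed in \cite{Bic20,Kaw20,Tow26}, and for related classes of posets in \cite{Mar26}. Our treatment of morphisms follows this tradition. What we add is the irreducibility axiom, the existence and uniqueness of the boolean presentation, its topological description, and the obstruction to going further.

\section{Weakening the subordination axioms}

In this section we introduce the algebras and their morphisms, and translate both into the language of round ideals. Sections 2--4 are carried out in $\mathsf{ZF}$.

We write $T\colon A\to B$ for a relation from $A$ to $B$, and $T[-]$ and $T^{-1}[-]$ for direct and inverse images. In a composite $T'\circ T$, the relation $T$ is applied first. For boolean algebras $A,B$, consider the following conditions, of which (S1)--(S8) are numbered as in \cite{ABC23}:
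\begin{enumerate}[label=(S\arabic*),start=0]
\item $0\T0$;
\item $0\T0$ and $1\T1$;
\item if $a\T c$ and $b\T c$, then $(a\vee b)\T c$;
\item if $a\T c$ and $a\T d$, then $a\T(c\wedge d)$;
\item if $a\le b\T c\le d$, then $a\T d$.
\end{enumerate}
For a relation $\prec$ on a single boolean algebra we also consider:
\begin{enumerate}[label=(S\arabic*),start=5]
\item if $a\prec b$, then $a\le b$;
\item if $a\prec b$, then $\neg b\prec\neg a$;
\item if $a\prec b$, then $a\prec c\prec b$ for some $c$;
\item if $a\ne0$, then $b\prec a$ for some $b\neq0$.
\end{enumerate}
A \emph{subordination} is a relation satisfying (S1)--(S4), and a \emph{de Vries algebra} is a complete boolean algebra with a relation satisfying (S1)--(S8). A relation $T\colon(A,\prec)\to(B,\prec)$ is \emph{compatible} if $T\circ{\prec}=T={\prec}\circ T$.

\begin{definition}\mbox{}
\begin{enumerate}
\item A \emph{weak subordination} is a relation satisfying (S0), (S2), and (S4).
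\item A \emph{weak de Vries algebra} is a complete boolean algebra with a weak subordination $\prec$ satisfying (S5), (S7), and the \emph{irreducibility axiom}
\begin{enumerate}
\item[(S8$'$)] if $a\ne0$, there are $b\prec b'$ and $c\prec c'$ with $b\nleq c'$ and $b'\le a\vee c$.
\end{enumerate}
\item $\wdev$ is the category of weak de Vries algebras and compatible weak subordinations, composed as relations. The identity of $(B,\prec)$ is $\prec$.
\end{enumerate}
\end{definition}

\begin{definition}\mbox{}
\begin{enumerate}
\item A \emph{generalized de Vries algebra} is a weak de Vries algebra satisfying
\begin{enumerate}
\item[(D)] if $a\prec b_1\vee b_2$ and $b_i\prec c_i$ for $i=1,2$, then $a=a_1\vee a_2$ for some $a_1,a_2$ with $a_i\prec(b_1\vee b_2)\wedge c_i$.
\end{enumerate}
\item A morphism $T$ of $\wdev$ is a \emph{local subordination} if
\begin{enumerate}
\item[(S1$'$)] $a\prec1$ implies $a\T1$;
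\item[(S3$'$)] $a\prec a'$, $a'\T b$, and $a'\T c$ imply $a\T(b\wedge c)$.
\end{enumerate}
\item $\gdev$ is the subcategory of $\wdev$ consisting of generalized de Vries algebras and local subordinations.
\end{enumerate}
\end{definition}

Proposition~\ref{p:hom} will confirm that $\gdev$ is a subcategory. Axiom (D) is a boolean form of the distributivity conditions used in \cite{Bic20,Kaw20}.

\begin{proposition}\label{p:dev}\mbox{}
\begin{enumerate}
\item A weak de Vries algebra that satisfies \textup{(S3)} satisfies \textup{(D)}.
\item De Vries algebras are exactly the weak de Vries algebras satisfying \textup{(S6)}.
\item If the weak de Vries algebra $A$ satisfies \textup{(S1)} and \textup{(S3)}, then a morphism $T\colon A\to B$ of $\wdev$ is a local subordination iff it is a subordination.
\end{enumerate}
Hence $\devS$ is a full subcategory of $\gdev$.
\end{proposition}

\begin{proof}
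(1). Take $a_i=a\wedge b_i$.

(2). In a de Vries algebra, (S8$'$) is witnessed by $0\ne b\prec a$, $b'=a$, and $c=c'=0$. Conversely, (S6) turns (S0) into (S1) and (S2) into (S3). The elements given by (S8$'$) then satisfy $0\ne b\wedge\neg c'\prec b'\wedge\neg c\le a$, which proves (S8).

(3). By (S4) and (S5), conditions (S1) and (S3) for $T$ imply their primed versions. Conversely, (S1$'$) and $1\prec1$ give $1\T1$. If $a\T b$ and $a\T c$, compatibility gives $a\prec a_1\T b$ and $a\prec a_2\T c$. Then $a\prec a_1\wedge a_2$, and (S3$'$) gives $a\T(b\wedge c)$.
\end{proof}

We refer to \cite{GHKLMS03} for continuous lattices. In a complete lattice, $u\ll v$ means that every directed set with join above $v$ has a member above $u$. The lattice is \emph{continuous} if $v=\bigvee\{u\mid u\ll v\}$ for all $v$. In that case $\ll$ interpolates, and binary meets distribute over directed joins. We often use that $u\ll u'$ and $v\ll v'$ imply $u\vee v\ll u'\vee v'$. A map is \emph{Scott-continuous} if it preserves directed joins, and a \emph{preframe homomorphism} if it also preserves finite meets.

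An ideal $I$ of a weak de Vries algebra $B$ is \emph{round} if for each $a\in I$ there is $b\in I$ with $a\prec b$. Let $\RI(B)$ be the poset of round ideals, and put $\dd b=\{a\mid a\prec b\}$. Each $\dd b$ is a round ideal, and each round ideal $I$ is the directed union of the $\dd b$ with $b\in I$. In particular, $\dd b$ is the largest round ideal bounded above by $b$.

\begin{lemma}\label{l:round}
Let $B$ be a weak de Vries algebra.
\begin{enumerate}
\item $\RI(B)$ is a complete lattice whose joins are joins of ideals. Its top is $\dd1$, and
\[
I\wedge J=\bigcup\{\dd b\mid b\in I\cap J\},\qquad \dd b\wedge\dd c=\dd(b\wedge c).
\]
\item $I\ll J$ iff $I\subseteq\dd b$ for some $b\in J$. Hence $\RI(B)$ is continuous.
\item $\RI(B)$ is a frame iff $B$ satisfies \textup{(D)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). A join of round ideals is round by (S0), (S2), and (S4). The displayed union is a round ideal inside $I\cap J$, and it contains every other one. For the last equality, $d\in\dd b\cap\dd c$ implies $d\le b\wedge c$ and so $\dd d\subseteq\dd(b\wedge c)$. The other inclusion is clear.

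(2). Directed joins in $\RI(B)$ are unions, and $J=\bigcup_{b\in J}\dd b$.

(3). Assume (D) and let $a\in I\wedge(J_1\vee J_2)$. Then $a\prec b_1\vee b_2\in I$ with $b_i\in J_i$. Choose $c_i\in J_i$ with $b_i\prec c_i$. Since $(b_1\vee b_2)\wedge c_i\in I\cap J_i$, the elements $a_i$ given by (D) lie in $I\wedge J_i$. So $\RI(B)$ is distributive and, being continuous, is a frame. Conversely, let $\RI(B)$ be a frame, assume the hypotheses of (D), and put $b=b_1\vee b_2$. Then $\dd b\subseteq\dd c_1\vee\dd c_2$, so $a\in\dd b=\dd(b\wedge c_1)\vee\dd(b\wedge c_2)$, as required.
\end{proof}

The next result is the usual correspondence between approximable relations and Scott-continuous maps (see \cite[Sec.~2.2]{AJ94}), adapted to our axioms.

\begin{proposition}\label{p:hom}
Setting $\RI(T)(J)=T^{-1}[J]$ makes $\RI$ a full and faithful contravariant functor from $\wdev$ to the category of continuous lattices and Scott-continuous maps. It is an order-isomorphism on hom-sets. Moreover, $\RI(T)$ is a preframe homomorphism iff $T$ is a local subordination, and $\RI(T)$ preserves finite joins iff
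\begin{enumerate}
\item[\textup{(F1)}] $a\T0$ implies $a=0$;
\item[\textup{(F2)}] if $a\T(b_1\vee b_2)$ and $b_i\prec c_i$ for $i=1,2$, then $a=a_1\vee a_2$ for some $a_1,a_2$ with $a_i\T c_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T\colon A\to B$. The set $T^{-1}[J]$ is a directed union of ideals, and it is round because $T=T\circ{\prec}$. Clearly $\RI(T)$ preserves directed unions and $\RI$ is functorial. From $T={\prec}\circ T$ we get
\begin{equation}\label{eq:T}
a\T b\iff a\in\RI(T)(\dd b),
\end{equation}
so $\RI$ is an order-embedding on hom-sets. Given a Scott-continuous $h\colon\RI(B)\to\RI(A)$, define $a\T b$ iff $a\in h(\dd b)$. This is a weak subordination. It is compatible because $h(\dd b)$ is round and equals $\bigcup_{c\prec b}h(\dd c)$. Also $T^{-1}[J]=\bigcup_{b\in J}h(\dd b)=h(J)$. Thus $\RI$ is full.

Let $h=\RI(T)$. By \eqref{eq:T}, $h$ preserves the top iff (S1$'$) holds. Since $h$ and binary meets preserve directed joins, $h$ preserves binary meets iff $h(\dd b)\wedge h(\dd c)\subseteq h(\dd(b\wedge c))$ for all $b,c$. By Lemma~\ref{l:round}(1), this is (S3$'$). Similarly, $h$ preserves the bottom $\dd0=\{0\}$ iff (F1) holds.

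If $h$ preserves binary joins, the hypotheses of (F2) give $a\in h(\dd c_1\vee\dd c_2)=h(\dd c_1)\vee h(\dd c_2)$, which is its conclusion. Conversely, if $a\in h(J_1\vee J_2)$, then $a\T(b_1\vee b_2)$ for some $b_i\prec c_i\in J_i$, and (F2) gives $a\in h(J_1)\vee h(J_2)$.
\end{proof}

\section{Weak de Vries algebras and continuous lattices}

We now show that every continuous lattice is isomorphic to some $\RI(B)$. It is convenient to encode $\prec$ by a map from the lattice to the boolean algebra.

\begin{definition}
An \emph{irreducible representation} of a continuous lattice $L$ is a map $e\colon L\to B$ into a complete boolean algebra such that:
\begin{enumerate}[label=(E\arabic*)]
\item $e$ preserves arbitrary joins;
\item if $u\ll v$ and $e(w)\le e(u)$, then $w\le v$;
\item if $0\ne a\in B$, there are $x$ and $y\ll y'$ in $L$ with $x\nleq y'$ and $e(x)\le a\vee e(y)$.
\end{enumerate}
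For $v\in L$ we put $\iota_e(v)=\{a\in B\mid a\le e(u)\text{ for some }u\ll v\}$.
\end{definition}

The map $e$ need not be injective or preserve meets. The guiding example is $U\mapsto\Int(\cl(U))$ on the open sets of a compact Hausdorff space.

\begin{lemma}\label{l:rep}\mbox{}
\begin{enumerate}
\item If $B$ is a weak de Vries algebra, then $e_B(I)=\bigvee I$ defines an irreducible representation $e_B\colon\RI(B)\to B$, and $\iota_{e_B}(I)=I$ for all $I$.
\item Let $e\colon L\to B$ be an irreducible representation with right adjoint $r$. Define $a\prec b$ iff $a\in\iota_e(r(b))$. Then $(B,\prec)$ is a weak de Vries algebra and $\iota_e\colon L\to\RI(B)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Condition (E1) follows from Lemma~\ref{l:round}(1). If $I\ll J$, then $e_B(I)\in J$ by Lemma~\ref{l:round}(2). This gives (E2) and $\iota_{e_B}(J)\subseteq J$. If $a\prec b\in J$, then $a\le e_B(\dd b)$ and $\dd b\ll J$, which gives the reverse inclusion. For (E3), take $b,b',c,c'$ as in (S8$'$) and $c\prec d\prec c'$. Then $\dd d\ll\dd c'$, the element $b$ lies in $\dd b'\setminus\dd c'$, and $e_B(\dd b')\le b'\le a\vee c\le a\vee e_B(\dd d)$.

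(2). Each $\iota_e(v)$ is an ideal, so $\prec$ is a weak subordination. It satisfies (S5) because $e(r(b))\le b$. Since $v\le r(e(v))$, we have $e(u)\prec e(v)$ whenever $u\ll v$. If $a\le e(u)$ and $u\ll v$, choose $u\ll w\ll v$. Then $a\prec e(w)\in\iota_e(v)$. So $\iota_e(v)$ is round, and taking $v=r(b)$ gives (S7).

For $a\neq0$, take $x,y,y'$ as in (E3). Choose $x_0\ll x$ with $x_0\nleq y'$, and choose $y\ll y_1\ll y'$. Then $e(x_0)\prec e(x)$ and $e(y)\prec e(y_1)$, while $e(x_0)\nleq e(y_1)$ by (E2). This proves (S8$'$).

By interpolation, $\iota_e$ sends directed joins to unions. Hence a round ideal $I=\bigcup_{b\in I}\iota_e(r(b))$ equals $\iota_e(\bigvee_{b\in I}r(b))$, and $\iota_e$ is onto. Finally, let $\iota_e(v)\subseteq\iota_e(v')$ and $w\ll v$. Then $e(w)\le e(u)$ for some $u\ll v'$, so $w\le v'$ by (E2). Thus $v\le v'$.
\end{proof}

Hofmann and Lawson \cite{HL76} showed that the closure of the meet-irreducible elements of a continuous lattice is its least closed order-generating subset. The following construction is suggested by their theorem, although it does not use it. A pair $(x,y)$ stands for the set of irreducible elements $p$ with $x\nleq p$ and $y\ll p$.

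\begin{theorem}\label{t:exist}
Every continuous lattice $L$ has an irreducible representation.
\end{theorem}

\begin{proof}
Let $P$ be the set of pairs $(x,y)\in L^2$ for which there is $y'$ with $y\ll y'$ and $x\nleq y'$. We call such a $y'$ a \emph{witness}. Preorder $P$ by
\[
(p,q)\sqsubseteq(x,y)\iff y\le q\text{ and }p\le x\vee q.
\]
Give $P$ the topology of downsets, let $B=\RO(P)$, and write $E^*=\Int(\cl(E))$ for a downset $E$. The map $E\mapsto E^*$ sends unions to joins, and $E_1^*\le E_2^*$ iff below each member of $E_1$ there is a member of $E_2$. For $u\in L$, the set
\[
E(u)=\{(x,y)\in P\mid x\le u\vee y\}
\]
is a downset. Define $e(u)=E(u)^*$. Then $e$ is monotone, and $e(0)=0$ as $E(0)=\varnothing$.

(E1). Let $(x,y)\in E(u)$ have witness $y'$, and choose $x_0\ll x$ with $x_0\nleq y'$. If $u$ is a directed join $\bigvee_iu_i$, then $x_0\le u_i\vee y$ for some $i$. So $(x_0,y)$ is a member of $E(u_i)$ below $(x,y)$. Thus $e$ preserves directed joins.

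Suppose instead that $u=u_1\vee u_2$. Since $x_0\ll u_1\vee u_2\vee y$, there is $w\ll u_1$ with $x_0\le w\vee u_2\vee y$. Choose $y\ll y_1\ll y'$. If $x_0\le u_1\vee y_1$, then $(x_0,y_1)\in E(u_1)$, with witness $y'$. Otherwise $(x_0,w\vee y)\in E(u_2)$, with witness $u_1\vee y_1$. In either case the new pair is below $(x,y)$. So $e$ preserves binary joins, and hence all joins.

(E2). Let $u\ll v$ and $w\nleq v$. Then $(w,u)\in E(w)$, with witness $v$. A member $(x,y)$ of $E(u)$ below $(w,u)$ would satisfy $x\le u\vee y=y$, which is impossible in $P$. So $e(w)\nleq e(u)$.

(E3). Let $a\in B$ be nonempty. Pick $(x,y)\in a$ with witness $y'$, and choose $y\ll y_1\ll y'$. It suffices to show that $e(x)\le a\vee e(y_1)$. Let $(p,q)\in E(x)$ have witness $q'$, and choose $q\ll q_1\ll q'$. If $p\le y_1\vee q_1$, then $(p,q_1)$ is a member of $E(y_1)$ below $(p,q)$. Otherwise $(p,y\vee q)\in P$, with witness $y_1\vee q_1$. This pair is below $(p,q)$. It is also below $(x,y)$, since $p\le x\vee q$, and so it lies in $a$. Therefore $e(x)\le(a\cup E(y_1))^*=a\vee e(y_1)$.
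\end{proof}

Proposition~\ref{p:hom}, Theorem~\ref{t:exist}, and Lemmas~\ref{l:round}(3) and~\ref{l:rep}(2) combine to give the following. The construction above is explicit, so it provides a quasi-inverse without any choice.

\begin{theorem}\label{t:CL}
The functor $\RI$ is a dual equivalence between $\wdev$ and the category of continuous lattices and Scott-continuous maps. It restricts to a dual equivalence between $\gdev$ and the category of continuous frames and preframe homomorphisms.
\end{theorem}

\begin{remark}
For de Vries algebras and compact regular frames, the second statement is proved in \cite{ABC24}.
\end{remark}

\section{Isomorphisms in $\wdev$ and $\gdev$}

The goal of this section is to show that a continuous lattice has only one irreducible representation. We do so by proving that the boolean relations among the elements $e(u)$ do not depend on $e$. By (E2), (E3), and interpolation, every irreducible representation satisfies:
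\begin{enumerate}
\item[(E4)] if $a\ne0$, there are $x$ and $y_0\ll y_1\ll y_2$ with $e(x)\le a\vee e(y_0)$ and $e(x)\nleq e(y_2)$.
\end{enumerate}

\begin{lemma}\label{l:transfer}
Let $e_1\colon L\to B_1$ and $e_2\colon L\to B_2$ be irreducible representations. Let $n\ge0$ and $u_1,\dots,u_n,w\in L$, and suppose that $\bigwedge_ke_1(u_k)\le e_1(w)$.
\begin{enumerate}
\item If $w\ll w'$, then $\bigwedge_ke_2(u_k)\le e_2(w')$.
\item $\bigwedge_ke_2(u_k)\le e_2(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Suppose not. We have $e_2(u_k)=\bigvee\{e_2(v)\mid v\ll u_k\}$, and finite meets distribute over joins in $B_2$. So there are $v_k\ll u_k$ such that
\[
a=\neg e_2(w')\wedge\bigwedge\nolimits_ke_2(v_k)\ne0.
\]
Apply (E4) to $e_2$ and $a$. For each $k$ we have $e_2(x)\le e_2(v_k\vee y_0)$ and $v_k\vee y_0\ll u_k\vee y_1$, so $x\le u_k\vee y_1$ by (E2). Consequently,
\[
e_1(x)\le\bigwedge\nolimits_k\bigl(e_1(u_k)\vee e_1(y_1)\bigr)=e_1(y_1)\vee\bigwedge\nolimits_ke_1(u_k)\le e_1(w\vee y_1).
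\]
Now (E2) for $e_1$ gives $x\le w'\vee y_2$. Since $a\wedge e_2(w')=0$, we obtain
\[
e_2(x)\le\bigl(a\vee e_2(y_0)\bigr)\wedge\bigl(e_2(w')\vee e_2(y_2)\bigr)\le e_2(y_2),
\]
contrary to (E4).

(2). Put $m_i=\bigwedge_ke_i(u_k)$, and suppose that $a=m_2\wedge\neg e_2(w)\ne0$. Apply (E4) to $e_2$ and $a$. Then $e_2(x)\wedge e_2(w)\le e_2(y_0)$. By (1), with the two representations interchanged, $e_1(x)\wedge e_1(w)\le e_1(y_1)$. As $m_1\le e_1(w)$, it follows that $e_1(x)\wedge m_1\le e_1(y_1)$. A second application of (1) gives $e_2(x)\wedge m_2\le e_2(y_2)$. But $e_2(x)\le m_2\vee e_2(y_0)$, so $e_2(x)\le e_2(y_2)$, contrary to (E4).
\end{proof}

\begin{theorem}\label{t:unique}
If $e_1\colon L\to B_1$ and $e_2\colon L\to B_2$ are irreducible representations, then there is a unique boolean isomorphism $f\colon B_1\to B_2$ with $f\circ e_1=e_2$.
\end{theorem}

\begin{proof}
Let $M,N\subseteq L$ be finite. The equation
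\[
\bigwedge_{u\in M}e_i(u)\wedge\bigwedge_{v\in N}\neg e_i(v)=0
\]
says that $\bigwedge_{u\in M}e_i(u)\le e_i(\bigvee N)$. By Lemma~\ref{l:transfer}(2), it holds for $i=1$ iff it holds for $i=2$. This is Sikorski's criterion \cite[Sec.~5]{Kop89} for $e_1(u)\mapsto e_2(u)$ to extend to an isomorphism $A_1\to A_2$, where $A_i$ is the boolean subalgebra generated by $e_i[L]$. By (E4), below each nonzero element of $B_i$ there is a nonzero element $e_i(x)\wedge\neg e_i(y_0)$ of $A_i$. So $B_i$ is the MacNeille completion of $A_i$, and the isomorphism extends uniquely to $B_1\to B_2$.
\end{proof}

\begin{theorem}\label{t:iso}
A morphism $T\colon A\to B$ of $\wdev$ is an isomorphism iff there is a boolean isomorphism $f\colon A\to B$ that preserves and reflects $\prec$ and satisfies
\[
a\T b\iff f(a)\prec b.
\]
Such an $f$ is unique. The same holds in $\gdev$.
\end{theorem}

\begin{proof}
Let $T$ be an isomorphism and $h=\RI(T)$. Both $e_A\circ h$ and $e_B$ are irreducible representations of $\RI(B)$. By Theorem~\ref{t:unique}, there is a boolean isomorphism $f$ with $f\circ e_A\circ h=e_B$. By Lemma~\ref{l:rep}(1),
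\[
f[h(J)]=f[\iota_{e_A\circ h}(J)]=\iota_{e_B}(J)=J\quad\text{for all }J\in\RI(B).
\]
Taking $J=\dd b$ and using \eqref{eq:T} shows that $a\T b$ iff $f(a)\prec b$. It also follows that $f$ induces a bijection between round ideals. Since $\dd a$ is the largest round ideal bounded by $a$, we get $f[\dd a]=\dd f(a)$. So $f$ preserves and reflects $\prec$.

Conversely, for any $f$ as in the statement, $\RI(T)$ is the order-isomorphism $J\mapsto f^{-1}[J]$. Hence $T$ is an isomorphism. Moreover $f\circ e_A\circ\RI(T)=e_B$, which determines $f$. Order-isomorphisms preserve finite meets, so isomorphisms of $\wdev$ are local subordinations. This gives the last assertion.
\end{proof}

\section{Lifting the equivalence to locally compact sober spaces}

We now pass to spaces, and from here on we assume the axiom of choice. Let $\Op(X)$ be the frame of open sets of a space $X$. A subset is \emph{saturated} if it is an intersection of open sets, and ${\uparrow}x$ is the least saturated set containing $x$. A space is \emph{locally compact} if every point has a neighborhood base of compact sets. We use three standard facts \cite[Secs.~I-1, II-1, V-5]{GHKLMS03}.
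\begin{itemize}
\item In a locally compact space, $U\ll V$ iff $U\subseteq K\subseteq V$ for some compact set $K$, which may be taken saturated. If $K\subseteq V$ with $K$ compact and $V$ open, then $K\subseteq U\ll V$ for some open $U$.
\item (Hofmann--Lawson) The continuous frames are, up to isomorphism, the frames $\Op(X)$ with $X$ locally compact and sober.
\item (Hofmann--Mislove) If $X$ is sober, then the intersection of a Scott-open filter of $\Op(X)$ is compact and saturated, and the filter consists of the open sets containing this intersection.
\end{itemize}

\begin{definition}
A relation $R\colon X\to Y$ between spaces is \emph{usco} if each $R[x]$ is compact and saturated (possibly empty), and $\Box_RV=\{x\mid R[x]\subseteq V\}$ is open for each $V\in\Op(Y)$.
\end{definition}

If $R$ is usco, then $\Box_R\colon\Op(Y)\to\Op(X)$ is a preframe homomorphism, and therefore $R[K]$ is compact whenever $K$ is. Since $\Box_{R'\circ R}=\Box_R\circ\Box_{R'}$, spaces and usco relations form a category $\TopR$ under relation composition. The identity of $X$ is the relation with values ${\uparrow}x$. Let $\LKR$ be the full subcategory of locally compact sober spaces. Between compact Hausdorff spaces, usco relations are the same as closed relations, so $\KHausR$ is a full subcategory of $\LKR$. The next result is well known; compare \cite{Smy83,JKM01}.

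\begin{lemma}\label{l:usco}
If $Y$ is sober, then $R\mapsto\Box_R$ is a bijection from usco relations $X\to Y$ to preframe homomorphisms $\Op(Y)\to\Op(X)$. Moreover, $R\subseteq R'$ iff $\Box_{R'}\le\Box_R$.
\end{lemma}

\begin{proof}
By saturation, $R[x]=\bigcap\{V\mid x\in\Box_RV\}$. This gives injectivity and the last assertion. If $h$ is a preframe homomorphism, then $\{V\mid x\in h(V)\}$ is a Scott-open filter. Let $R[x]$ be its intersection. By the Hofmann--Mislove theorem, $R$ is usco and $\Box_R=h$.
\end{proof}

The \emph{patch space} $X^\pi$ has as a basis the sets $U\setminus K$, with $U$ open and $K$ compact saturated in $X$. We write $\Int_\pi$ and $\cl_\pi$ for its interior and closure. All other topological terms refer to $X$.

\begin{definition}
For a locally compact sober space $X$, let $\D(X)=(\RO(X^\pi),\prec)$, where
\[
a\prec b\iff a\subseteq K\subseteq\Int(b)\text{ for some compact }K.
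\]
For a morphism $R\colon X\to Y$ of $\LKR$, define $\D(R)\colon\D(X)\to\D(Y)$ by \eqref{eq:new}.
\end{definition}

\begin{lemma}\label{l:patch}
Let $X$ be locally compact and sober. Then $\D(X)$ is a generalized de Vries algebra, and
\[
\iota_X(V)=\{a\in\RO(X^\pi)\mid a\subseteq K\subseteq V\text{ for some compact }K\}
\]
defines an isomorphism $\iota_X\colon\Op(X)\to\RI(\D(X))$.
\end{lemma}

\begin{proof}
Define $e\colon\Op(X)\to\RO(X^\pi)$ by $e(U)=\Int_\pi(\cl_\pi(U))$. It preserves joins. Compact saturated sets are closed in $X^\pi$, so
\begin{equation}\label{eq:K}
U\subseteq e(U)\subseteq K\quad\text{whenever $U\subseteq K$ and $K$ is compact saturated.}
\end{equation}
Hence $U\ll V$ and $e(W)\le e(U)$ imply $W\subseteq e(U)\subseteq V$, which is (E2).

Let $a\ne\varnothing$, and choose a point and a basic open set with $x\in U\setminus K\subseteq a$. As $K$ is saturated, there is an open $V'\supseteq K$ with $x\notin V'$. Choose $K\subseteq V\ll V'$. Then $U\nsubseteq V'$ and $U\subseteq a\cup V$, so $e(U)\le a\vee e(V)$. This is (E3).

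Thus $e$ is an irreducible representation. Its right adjoint is $\Int$, because $e(U)\le b$ iff $U\subseteq b$. We have $\iota_e(V)\subseteq\iota_X(V)$ by \eqref{eq:K}. The reverse inclusion holds because each compact subset of $V$ lies in some $U\ll V$. So $\prec$ is the relation of Lemma~\ref{l:rep}(2), and the result follows from that lemma and Lemma~\ref{l:round}(3).
\end{proof}

\begin{theorem}\label{t:main}\mbox{}
\begin{enumerate}
\item $\D\colon\LKR\to\gdev$ is an equivalence of categories, and $R\subseteq R'$ iff $\D(R')\subseteq\D(R)$.
\item For each generalized de Vries algebra $B$ there is a locally compact sober space $X$, unique up to homeomorphism, and a boolean isomorphism $B\to\RO(X^\pi)$ that preserves and reflects $\prec$.
\item On $\KHausR$, the functor $\D$ coincides with the functor \eqref{eq:old}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). Let $R\colon X\to Y$ and put $h=\iota_X\circ\Box_R\circ\iota_Y^{-1}$. Since $\dd b=\iota_Y(\Int(b))$,
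\[
a\mathrel{\D(R)}b\iff a\in\iota_X(\Box_R\Int(b))\iff a\in h(\dd b).
\]
By Proposition~\ref{p:hom} and \eqref{eq:T}, $\D(R)$ is the local subordination with $\RI(\D(R))=h$. That proposition and Lemma~\ref{l:usco} now show that $\D$ is a full and faithful functor and that it reverses inclusion as stated.

Let $B\in\gdev$. The continuous frame $\RI(B)$ is isomorphic to $\Op(X)$ for some locally compact sober $X$, and hence to $\RI(\D(X))$. By Proposition~\ref{p:hom}, $B$ and $\D(X)$ are isomorphic in $\gdev$.

(2). Existence follows from (1) and Theorem~\ref{t:iso}. Any such $X$ satisfies $\Op(X)\cong\RI(B)$, and a sober space is determined by its frame of open sets.

(3). In a compact Hausdorff space the compact sets are the closed sets. So $X^\pi=X$, and $\cl(a)$ is the least compact set containing $a$.
\end{proof}

\section{Restricting the equivalence}

In this section we determine what the omitted axioms (S1), (S3), and (S6) say about a space. We then extend the results of \cite{ABC23} on functions and on allegories. A space is \emph{coherent} if the intersection of any two compact saturated sets is compact.

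\begin{proposition}\label{p:dict}
Let $X$ be locally compact and sober.
\begin{enumerate}
\item $X$ is compact iff $\D(X)$ satisfies \textup{(S1)}.
\item $X$ is coherent iff $\D(X)$ satisfies \textup{(S3)}.
\item $X$ is Hausdorff iff $\D(X)$ satisfies
\begin{enumerate}
\item[\textup{(S6$'$)}] if $a\prec b$ and $c\prec d$, then $c\wedge\neg b\prec d\wedge\neg a$.
\end{enumerate}
\item $X$ is compact Hausdorff iff $\D(X)$ satisfies \textup{(S6)}.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (1) is immediate. Let $e$ be as in the proof of Lemma~\ref{l:patch}.

(2). If $X$ is coherent, take the compact sets witnessing $a\prec c$ and $a\prec d$ to be saturated, and intersect them. Conversely, (S3) makes the intersection of two round ideals round, so $\iota_X(V_1\cap V_2)=\iota_X(V_1)\cap\iota_X(V_2)$. If $U_i\ll V_i$ for $i=1,2$, this ideal contains $e(U_1\cap U_2)$, and hence $U_1\cap U_2\ll V_1\cap V_2$. For compact saturated $K_1,K_2$, the sets $V_1\cap V_2$ with $K_i\subseteq V_i\in\Op(X)$ therefore generate a Scott-open filter. Its intersection $K_1\cap K_2$ is compact by the Hofmann--Mislove theorem.

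(3). If $X$ is Hausdorff, then $X^\pi=X$, and $a\prec b$ says that $\cl(a)$ is a compact subset of $b$. The compact set $\cl(c)\setminus b$ then witnesses (S6$'$).

Conversely, assume (S6$'$) and let $x\ne y$. We may suppose that $x\in V$ and $y\notin V$ for some open $V$. Choose $x\in U_0\ll U_1\subseteq K\subseteq V$ with $K$ compact saturated, and choose $y\in W\ll X$. Then $e(U_0)\prec e(U_1)$ and $e(W)\prec1$. The set $X\setminus K$ is open in $X^\pi$ and misses $e(U_1)$, so
\[
y\in e(W)\wedge\neg e(U_1)\prec\neg e(U_0).
\]
Thus $\Int(\neg e(U_0))$ is a neighborhood of $y$ disjoint from $U_0$.

(4). Axiom (S6) implies (S1) and (S3), and hence (S6$'$). Conversely, (S1) allows us to take $c=d=1$ in (S6$'$). Now apply (1) and (3).
\end{proof}

Recall that a space is \emph{stably compact} if it is compact, coherent, locally compact, and sober. From Theorem~\ref{t:main} and Propositions~\ref{p:dev} and~\ref{p:dict} we obtain:

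\begin{corollary}\label{c:stably}
The category of stably compact spaces and usco relations is equivalent to the category of complete boolean algebras with a subordination satisfying \textup{(S5)}, \textup{(S7)}, and \textup{(S8$'$)}, and compatible subordinations between them. Adding \textup{(S6)} gives the equivalence of $\KHausR$ and $\devS$.
\end{corollary}

\begin{example}
Axiom (S3) fails already for the convergent sequence with two limits, $X=\mathbb N\cup\{p,q\}$. Its patch space is discrete, so $\D(X)$ is the powerset of $X$. We have $\mathbb N\prec\mathbb N\cup\{p\}$ and $\mathbb N\prec\mathbb N\cup\{q\}$, but $\mathbb N\not\prec\mathbb N$.
\end{example}

A continuous map $f\colon X\to Y$ gives an usco relation $R_f$ with $R_f[x]={\uparrow}f(x)$ and $\Box_{R_f}=f^{-1}$. If $Y$ is sober, $f\mapsto f^{-1}$ is a bijection onto the frame homomorphisms $\Op(Y)\to\Op(X)$. Proposition~\ref{p:hom} and the proof of Theorem~\ref{t:main} therefore yield the following extension of the alternative to de Vries duality in \cite[Sec.~6]{ABC23}.

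\begin{corollary}
The category of locally compact sober spaces and all continuous maps is equivalent to the wide subcategory of $\gdev$ whose morphisms satisfy \textup{(F1)} and \textup{(F2)}.
\end{corollary}

The equivalence of \cite{ABC23} is one of allegories, that is, it respects meets and converses of morphisms. The category $\LKR$, ordered by inclusion, is not an allegory. Indeed, if $\ast$ is the one-point space and $X$ is not compact, there is a largest morphism $X\to\ast$ but no largest morphism $\ast\to X$. In the Hausdorff case the allegory structure returns if we restrict the morphisms.

Call $R$ \emph{perfect} if both $R$ and its converse $R^{-1}$ are usco. For a local subordination $T\colon A\to B$ between algebras satisfying (S6$'$), define $\widehat T\colon B\to A$ by
\[
b\mathrel{\widehat T}a\iff b\prec1\text{ and }(c\wedge\neg a)\T\neg b\text{ for all }c\prec1.
\]
Call $T$ \emph{perfect} if for each $b\prec1$ there is $a\prec1$ with $b\mathrel{\widehat T}a$. Between de Vries algebras every morphism is perfect, and $\widehat T$ is the dagger of \cite{ABC23}.

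\begin{corollary}
The functor $\D$ restricts to an equivalence of allegories between locally compact Hausdorff spaces with perfect relations and generalized de Vries algebras satisfying \textup{(S6$'$)} with perfect local subordinations. The latter are ordered by reverse inclusion and have dagger $T\mapsto\widehat T$.
\end{corollary}

\begin{proof}
Let $R,R'\colon X\to Y$ be usco relations between locally compact Hausdorff spaces. If $R[x]\cap R'[x]\subseteq V$ with $V$ open, separate the compact sets $R[x]\setminus V$ and $R'[x]\setminus V$ by disjoint open sets $W,W'$. Then $x\in\Box_R(V\cup W)\cap\Box_{R'}(V\cup W')\subseteq\Box_{R\cap R'}V$. So $R\cap R'$ is usco. Perfect relations are thus closed under intersection, as well as under converse and composition, and they form an allegory.

Next, $R$ is perfect iff $R^{-1}[K]$ is compact for every compact $K$. Necessity is clear. For sufficiency, $R^{-1}[y]$ is the filtered intersection of the compact sets $R^{-1}[K]$, where $K$ ranges over the compact neighborhoods of $y$. So an open set containing $R^{-1}[y]$ contains one of them.

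Let $T=\D(R)$. The sets $\cl(c\wedge\neg a)$ with $c\prec1$ are compact and have union $X\setminus a$. Hence $b\mathrel{\widehat T}a$ iff $\cl(b)$ is compact and $R^{-1}[\cl(b)]\subseteq a$. Each compact set lies in a regular open set with compact closure, and $R^{-1}[K]$ is closed for closed $K$. It follows that $T$ is perfect iff $R$ is, and that then $\widehat T=\D(R^{-1})$. Theorem~\ref{t:main} and Proposition~\ref{p:dict}(3) finish the proof.
\end{proof}

\section{The necessity of local compactness}

It remains to see whether some other choice of algebras and axioms could cover more spaces. To allow for all such choices, we keep only the requirement that morphisms be relations and compose as relations.

\begin{definition}
Let $X$ be a space, and consider the full subcategory of $\TopR$ consisting of $X$ and the compact Hausdorff spaces. An \emph{extension of $\D$ to $X$} assigns a set $F(Y)$ to each of its objects and a relation $F(R)\colon F(Y)\to F(Z)$ to each of its morphisms $R\colon Y\to Z$, so that $F(R'\circ R)=F(R')\circ F(R)$ and $F$ agrees with $\D$ on $\KHausR$.
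\end{definition}

We do not ask that $F(X)$ carry any structure, or that $F$ be faithful or respect inclusion. We have $F(\ast)=\{0,1\}$. For a point $x$ of $X$, let $\delta_x\colon\ast\to X$ be the usco relation with value ${\uparrow}x$. For an open set $U$, let $\chi_U\colon X\to\ast$ be the usco relation with domain $X\setminus U$. We use the same notation in other spaces, and note that $\chi_V\circ R=\chi_{\Box_RV}$. For $b\in F(X)$ and $U\in\Op(X)$, put
\[
|b|=\{x\in X\mid1\mathrel{F(\delta_x)}b\},\qquad\langle U\rangle=\{b\in F(X)\mid b\mathrel{F(\chi_U)}0\}.
\]
If $X$ is locally compact sober and $F=\D$, then $|b|=\Int(b)$ and $\langle U\rangle=\iota_X(U)$.

Let $kX$ be the set $X$ with the final topology for all continuous maps from compact Hausdorff spaces to $X$. The space $X$ is \emph{compactly generated} if $kX=X$. All first-countable spaces are compactly generated.

\begin{lemma}\label{l:ext}
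Let $F$ be an extension of $\D$ to a space $X$, and let $U\in\Op(X)$.
\begin{enumerate}
\item $U=\bigcup\{|b|\mid b\in\langle U\rangle\}$.
\item If $b\in\langle U\rangle$, then every open cover of $U$ has a finite subfamily covering $|b|$.
\item Each $|b|$ is open in $kX$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). The relation $\chi_U\circ\delta_x\colon\ast\to\ast$ is empty iff $x\in U$. By \eqref{eq:old}, it is empty iff $1\mathrel{F(\chi_U\circ\delta_x)}0$. As $F$ preserves composition, this holds iff $x\in|b|$ for some $b\in\langle U\rangle$.

(2). We may assume that the cover $(U_i)_{i\in I}$ has union $U$. Let $Y$ be the Cantor cube $\{0,1\}^I$, and define $R\colon X\to Y$ by
\[
R[x]=\{y\in Y\mid y_i=1\text{ for all $i$ with }x\in U_i\}.
\]
Each $R[x]$ is closed. Suppose that $R[x]\subseteq W$ with $W$ open. By compactness there is a finite set $J\subseteq\{i\mid x\in U_i\}$ such that $W$ contains every $y$ that equals $1$ on $J$. Then $x\in\bigcap_{i\in J}U_i\subseteq\Box_RW$. So $R$ is usco.

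For $J\subseteq I$, put $W_J=\{y\mid y_i=1\text{ for some }i\in J\}$ and $U_J=\bigcup_{i\in J}U_i$. Then $\Box_RW_J=U_J$, so $\chi_{U_J}=\chi_{W_J}\circ R$. Since $F(\chi_{W_J})$ is given by \eqref{eq:old},
\[
b\in\langle U_J\rangle\iff\text{there is $V\in\RO(Y)$ with $b\mathrel{F(R)}V$ and $\cl(V)\subseteq W_J$.}
\]
By hypothesis there is such a $V$ for $J=I$. As $\cl(V)$ is compact, the same $V$ works for some finite $J$. Thus $b\in\langle U_J\rangle$, and $|b|\subseteq U_J$ by (1).

(3). Let $f\colon Z\to X$ be continuous with $Z$ compact Hausdorff. For $z\in Z$ we have $\delta_{f(z)}=R_f\circ\delta_z$, and $1\mathrel{\D(\delta_z)}V$ iff $z\in V$. Hence
\[
f^{-1}[\,|b|\,]=\bigcup\{V\in\RO(Z)\mid V\mathrel{F(R_f)}b\},
\]
which is open.
\end{proof}

\begin{theorem}\label{t:sharp}
For a sober space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is locally compact;
\item $\D$ has an extension to $X$ in which every $|b|$ is open.
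\end{enumerate}
If $X$ is compactly generated, they are also equivalent to:
\begin{enumerate}[start=3]
\item $\D$ has an extension to $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{t:main} shows that (1) implies (2). Assume (2). By Lemma~\ref{l:ext}(2), $|b|\ll U$ whenever $b\in\langle U\rangle$. So $\Op(X)$ is continuous by Lemma~\ref{l:ext}(1). Since $X$ is sober, it is locally compact by the Hofmann--Lawson theorem. If $X$ is compactly generated, then (2) and (3) are equivalent by Lemma~\ref{l:ext}(3).
\end{proof}

\begin{corollary}
The functor $\D$ extends to a metrizable space iff that space is locally compact. In particular it does not extend to $\mathbb Q$. Hence the equivalence $\KHausR\to\devS$ has no extension to all Tychonoff spaces, or to all sober spaces, and usco relations in which the algebraic morphisms compose as relations.
\end{corollary}

\begin{remark}
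The openness condition in Theorem~\ref{t:sharp}(2) follows from a weak form of fullness. Write $\prec$ for $F(\mathrm{id}_X)$, and suppose that each set $\{a\mid a\prec b\}$ equals $\langle U\rangle$ for some open $U$, as it does when $F=\D$. From $\delta_x=\mathrm{id}_X\circ\delta_x$ and Lemma~\ref{l:ext}(1) we get $|b|=\bigcup_{a\prec b}|a|=U$.
\end{remark}

For regular Hausdorff spaces we can say precisely what is gained by omitting this condition.

\begin{theorem}\label{t:regular}
The functor $\D$ has an extension to a regular Hausdorff space $X$ iff $kX$ is locally compact.
\end{theorem}

\begin{proof}
For a Hausdorff space $Y$, a set is open in $kY$ iff its trace on each compact subspace is open, and $Y$ and $kY$ have the same compact subspaces.

Let $F$ be an extension and $x\in X$. By Lemma~\ref{l:ext}(1), $x\in|b|$ for some $b\in\langle X\rangle$. By regularity, each open cover of $X$ has an open refinement whose closures still refine it. By Lemma~\ref{l:ext}(2), finitely many of these closures cover $\cl(|b|)$. So $\cl(|b|)$ is compact, and by Lemma~\ref{l:ext}(3) it is a neighborhood of $x$ in $kX$. Being Hausdorff, $kX$ is locally compact.

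Conversely, an usco relation $R\colon Y\to Z$ between Hausdorff spaces is also usco from $kY$ to $kZ$. Indeed, let $V$ be open in $kZ$ and let $K\subseteq Y$ be compact. As $R[K]$ is compact, $V\cap R[K]=W\cap R[K]$ for some $W\in\Op(Z)$. So $K\cap\Box_RV=K\cap\Box_RW$ is open in $K$. If $kX$ is locally compact, it follows that $Y\mapsto\D(kY)$ is an extension of $\D$ to $X$.
\end{proof}

\begin{remark}
The Arens--Fort space is regular, Hausdorff, and not discrete, and its compact subsets are finite. It is therefore not locally compact, yet Theorem~\ref{t:regular} gives an extension, which assigns to it the algebra of a discrete space. So conditions (2) and (3) of Theorem~\ref{t:sharp} differ in general. We have not characterized (3) for spaces that are neither compactly generated nor regular Hausdorff.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABC23}
M.~Abbadini, G.~Bezhanishvili, and L.~Carai, \emph{A generalization of de Vries duality to closed relations between compact Hausdorff spaces}, Topology Appl. \textbf{337} (2023), 108641; arXiv:2206.05711.

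\bibitem{ABC24}
M.~Abbadini, G.~Bezhanishvili, and L.~Carai, \emph{MacNeille completions of subordination algebras}, arXiv:2211.02974.

\bibitem{AJ94}
S.~Abramsky and A.~Jung, \emph{Domain theory}, Handbook of Logic in Computer Science, vol.~3, Oxford Univ. Press, 1994, pp.~1--168.

\bibitem{BGHJ19}
G.~Bezhanishvili, D.~Gabelaia, J.~Harding, and M.~Jibladze, \emph{Compact Hausdorff spaces with relations and Gleason spaces}, Appl. Categ. Structures \textbf{27} (2019), 663--686.

\bibitem{BH14}
G.~Bezhanishvili and J.~Harding, \emph{Proximity frames and regularization}, Appl. Categ. Structures \textbf{22} (2014), 43--78.

\bibitem{BMO19}
G.~Bezhanishvili, P.~J. Morandi, and B.~Olberding, \emph{De Vries duality for compactifications and completely regular spaces}, arXiv:1804.03210.

\bibitem{BRSW25}
G.~Bezhanishvili, R.~Raviprakash, A.~L. Suarez, and J.~Walters-Wayland, \emph{The Funayama envelope as the $T_D$-hull of a frame}, arXiv:2501.14162.

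\bibitem{Bic20}
T.~Bice, \emph{Gr\"atzer--Hofmann--Lawson--Jung--S\"underhauf duality}, arXiv:2002.09873.

\bibitem{DH21}
L.~De Rudder and G.~Hansoul, \emph{Towards a Gleason cover for compact pospaces}, arXiv:2102.12158.

\bibitem{deV62}
H.~de Vries, \emph{Compact spaces and compactifications. An algebraic approach}, Ph.D. thesis, University of Amsterdam, 1962.

\bibitem{Dim10}
G.~D. Dimov, \emph{A de Vries-type duality theorem for the category of locally compact spaces and continuous maps. I}, Acta Math. Hungar. \textbf{129} (2010), 314--349.

\bibitem{GHKLMS03}
G.~Gierz, K.~H. Hofmann, K.~Keimel, J.~D. Lawson, M.~Mislove, and D.~S. Scott, \emph{Continuous lattices and domains}, Cambridge Univ. Press, 2003.

\bibitem{HL76}
K.~H. Hofmann and J.~D. Lawson, \emph{Irreducibility and generation in continuous lattices}, Semigroup Forum \textbf{13} (1976/77), 307--353.

\bibitem{JKM01}
A.~Jung, M.~Kegelmann, and M.~A. Moshier, \emph{Stably compact spaces and closed relations}, Electron. Notes Theor. Comput. Sci. \textbf{45} (2001), 209--231.

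\bibitem{Kaw20}
T.~Kawai, \emph{Predicative theories of continuous lattices}, arXiv:2006.05642.

\bibitem{Kop89}
S.~Koppelberg, \emph{Handbook of Boolean algebras}, vol.~1, North-Holland, 1989.

\bibitem{KMJ26}
A.~Kurz, M.~A. Moshier, and A.~Jung, \emph{From zero-dimensional to continuous dualities: a double-categorical account}, arXiv:2610.07695.

\bibitem{Mar26}
J.~Marqu\`es, \emph{Compact-open dualities for stably continuous posets}, arXiv:2608.03837.

\bibitem{Roe97}
P.~Roeper, \emph{Region-based topology}, J. Philos. Logic \textbf{26} (1997), 251--309.

\bibitem{Sco82}
D.~S. Scott, \emph{Domains for denotational semantics}, Lecture Notes in Comput. Sci., vol.~140, Springer, 1982, pp.~577--613.

\bibitem{Smy83}
M.~B. Smyth, \emph{Power domains and predicate transformers: a topological view}, Lecture Notes in Comput. Sci., vol.~154, Springer, 1983, pp.~662--675.

\bibitem{Tow26}
C.~Townsend, \emph{A classifying localic category for locally compact locales}, arXiv:2606.02025.

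\bibitem{Vic93}
S.~Vickers, \emph{Information systems for continuous posets}, Theoret. Comput. Sci. \textbf{114} (1993), 201--229.

\end{thebibliography}

\end{document}
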